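\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\begin{center}
{\Large\bf Nonabelian bosonisation to Yang-Mills-Chern-Simons theory at arbitrary coupling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct massive Thirring models in three dimensions, for any compact group, which bosonise to Yang-Mills-Chern-Simons theory at every value of the coupling. Several fermion multiplets enter the interacting current with different weights. A second, unweighted interaction supplies the gauge field, whose St\"uckelberg mass vanishes when that interaction is infinitely strong. If two moments of the weights vanish, the large mass limit gives exactly the Yang-Mills term, and the weighted current becomes the dual field strength in all correlation functions. In finite volume, with a cutoff on the momentum transfer, the limit is proved with error $O(1/m)$ and without expanding in the couplings. For a simple group and level $k\neq0$, the moment condition is also necessary up to a shift of the weights, and the least number of multiplets is $|k|+4$.
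\end{abstract}
\newpage

At low energy the abelian massive Thirring model in 2+1 dimensions bosonises to Maxwell-Chern-Simons theory for any coupling, and its current becomes the dual field strength \cite{FS,DJ}. The expected nonabelian counterpart is Yang-Mills-Chern-Simons (YMCS) theory \cite{DJT}, but the attempts to reach it have met an obstacle already seen in \cite{KLRN}. Brali\'c, Fradkin, Manias and Schaposnik \cite{BFMS} found a nonpolynomial dual action. Banerjee, Banerjee and Ghosh \cite{BBG} obtained a St\"uckelberg gauge theory for the SU(2) model at arbitrary coupling. In both cases YMCS theory and simple current identities emerge only at vanishing coupling, where the Yang-Mills term disappears. A general recipe for the currents was given in \cite{LMNS}, and a perturbative comparison with YMCS theory in \cite{BC}. An equivalence at all couplings was proposed in \cite{IW} and corrected in \cite{RW}, which concludes that the usual model is not dual to YMCS theory. The more recent dualities \cite{Ah} and their lattice derivations \cite{CZ} concern Chern-Simons-matter theories, where a Yang-Mills term serves only as a regulator.

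Here we find the Thirring models which do give YMCS theory. They contain the model of \cite{BBG} as a special case, and their new feature is a current in which different flavours have different weights. For every compact group, every integer $k$ multiplying the Chern-Simons term and every Yang-Mills coupling, we give weights for which the bosonised action is exactly of YMCS form. The large mass limit is controlled by an explicit bound. We then prove a converse, which shows that unequal weights are unavoidable and fixes the least number of flavours. Finally we derive a current identity valid at all couplings, for all components and any number of insertions.

The method starts from a known observation. Two Chern-Simons terms, with a mass for the difference of the connections, produce a Yang-Mills term together with extra interactions that vanish only at infinite levels \cite{Mu,AST}. Combining fermions of opposite mass is likewise familiar in abelian models \cite{DM}. We use at least three distinct connections and cancel the extra interactions exactly, by moment conditions resembling those of Pauli and Villars. Two known properties of the fermion determinant are needed: the induced Chern-Simons term \cite{Re,CL} and the diamagnetic inequality \cite{BFS}. Since the auxiliary fields are unbounded, we need quantitative versions of both, and we prove them below.

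Let $G$ be a compact Lie group in a faithful unitary representation of dimension $d$. The generators are antihermitian, with $\tr t^at^b=-\delta^{ab}$. We work on a Euclidean torus of side $L$. For Lie algebra valued forms we put $(X,Y)=-\int\tr X\wedge *Y$ and $\|X\|^2=(X,X)$, and we omit wedge signs from now on. Take $n$ two-component Dirac multiplets, each with a sign $\sigma_i=\pm1$ and a real weight $q_i$. The lagrangian is
\begin{equation}
{\cal L}=\sum_{i=1}^n\bar\psi_i(\sigma_i\gamma_\mu\partial_\mu-m)\psi_i
-\frac{g_0^2}{2}j^a_\mu j^a_\mu-\frac{g^2}{2}J^a_\mu J^a_\mu ,
\label{1}
\end{equation}
where $m>0$ and
\begin{equation}
j^a_\mu=\sum_i\sigma_i\bar\psi_i\gamma_\mu t^a\psi_i ,\qquad
J^a_\mu=\sum_iq_i\sigma_i\bar\psi_i\gamma_\mu t^a\psi_i .
\label{2}
\end{equation}
Thus $\sigma_i$ fixes the sign of the mass relative to the kinetic term. The model of \cite{BBG} has $G=SU(2)$, $n=1$ and $g=0$.

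Introduce auxiliary one-forms $A$ for $j$ and $f$ for $J$. The $i$th multiplet then moves in the connection $A+q_if$, and a source $S$ for $J$ shifts $f$. The generating functional is
\begin{equation}
Z[S]=\int d\mu_0(A)\,Z[A,S],\qquad
Z[A,S]=\int d\mu(f)\prod_i\Delta_{\sigma_i}\big(A+q_i(f+S)\big).
\label{3}
\end{equation}
Here $\Delta_\sigma$ is the normalised fermion determinant. The Gaussian probability measures $d\mu_0$ and $d\mu$ have weights $e^{-\|A\|^2/2g_0^2}$ and $e^{-\|f\|^2/2g^2}$. We specify the low energy regime by keeping the Fourier modes $|p|\le\Lambda$ of $A$ and $|p|\le2\Lambda$ of $f$, where $\Lambda\ge1/L$. This is a cutoff on the momentum transferred in the interactions. At $g_0=\infty$ the field $A$ is a Lagrange multiplier and the model is gauged. In that case we work with $Z[A,S]$, which is defined for every smooth $A$.

As usual, each determinant is regularised so as to be gauge invariant in its own connection. We use Wilson fermions on an antiperiodic lattice with $N^3$ sites, $N\ge2$, and spacing $a=L/N$. Assume $M\equiv ma\le\frac12$. Let $U_\mu(x)=1+aB_\mu+\dots$ be the parallel transporter of a smooth connection $B$ along a link. In lattice units,
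\begin{align}
(W\psi)(x)={}&(3-M)\psi(x)-\frac12\sum_\mu(1-\sigma\gamma_\mu)U_\mu(x)\psi(x+\hat\mu)\nonumber\\
&-\frac12\sum_\mu(1+\sigma\gamma_\mu)U_\mu(x-\hat\mu)^\dagger\psi(x-\hat\mu),
\label{4}
\end{align}
and $\Delta_\sigma(B)=\det W(B)/\det W(0)$. The transporters add to (\ref{1}) the usual lattice contact terms, which carry explicit powers of $a$. Equations (\ref{3}) and (\ref{4}) are the precise definition of the model.

The Chern-Simons action and a measure of the size of $B$ are
\begin{equation}
I(B)=\frac1{4\pi}\int\tr\Big(BdB+\frac23B^3\Big),\qquad
[B]=\frac1L+\max_{0\le r\le3}\sup|\partial^rB|^{1/(r+1)} .
\label{5}
\end{equation}
We shall show that, for a suitable overall sign of the $\gamma$ matrices and every smooth $B$,
\begin{align}
|\Delta_\sigma(B)|&\le1, \label{6}\\
\big|\Delta_\sigma(B)-e^{i\sigma I(B)}\big|&\le C\,\frac{L^3[B]^4}{m}. \label{7}
\end{align}
The constant depends only on $d$. In particular it is independent of the lattice spacing.

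To prove (\ref{6}) we use the transfer matrix \cite{Lu}. Label the slices normal to direction 3 by $t$, and choose $\sigma\gamma_3={\rm diag}(1,-1)$. The part of $W$ within a slice has the spin block form
$\left(\begin{smallmatrix}b_t&c_t\\-c_t^\dagger&b_t\end{smallmatrix}\right)$,
where $b_t$ is hermitian and $b_t\ge1-M>0$. Let $u_t$ be the unitary operator formed by the links from slice $t$ to slice $t+1$. Change variables unitarily to $v_t=(u_{t-1}^\dagger\psi_+(t-1),\psi_-(t))$, so that $v_{N+1}=-v_1$. Direct multiplication gives
\begin{equation}
(W\psi)(t)=\begin{pmatrix}b_t&0\\-c_t^\dagger&-1\end{pmatrix}(u_tv_{t+1}-T_tv_t),\quad
T_t=\begin{pmatrix}b_t^{-1}&-b_t^{-1}c_t\\-c_t^\dagger b_t^{-1}&b_t+c_t^\dagger b_t^{-1}c_t\end{pmatrix}.
\label{8}
\end{equation}
The matrix $T_t$ is positive. Eliminating the $v_t$ successively,
\begin{equation}
|\det W|=\Big(\prod_t\det b_t\Big)\,\big|\det(1+u_N^\dagger T_N\cdots u_1^\dagger T_1)\big| .
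\label{9}
\end{equation}

Now $\det(1+X)$ is the trace of the operator induced by $X$ on the exterior algebra. Passing to this operator preserves products, unitarity and positivity. H\"older's inequality for traces therefore bounds (\ref{9}) by the geometric mean of the numbers $(\det b_t)^N\det(1+T_t^N)$. Each of these is $|\det W|$ for a configuration that repeats slice $t$ and has trivial links in direction 3. Apply the same argument to these configurations in directions 1 and 2. Directions already made trivial stay trivial, so we end with $|\det W|\le|\det W(0)|$, which is (\ref{6}).

To prove (\ref{7}), put $\beta=a[B]$ and $\delta=L^3[B]^4/m=N^3\beta^4/M$. Fix a small constant $\epsilon$. If $[B]\ge\epsilon m$, then $\delta\ge\epsilon$ and (\ref{7}) follows from (\ref{6}). We may therefore assume $\beta/M<\epsilon$. Since $[B]\ge1/L$, we also have $MN\ge M/\beta>1/\epsilon$.

With $h_\mu=1-\cos\theta_\mu$, the free operator at lattice momentum $\theta\in[-\pi,\pi]^3$ is $w=\sum_\mu h_\mu-M+i\sigma\sum_\mu\gamma_\mu\sin\theta_\mu$. It satisfies
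\begin{equation}
w^\dagger w=M^2+2(1-M)\sum_\mu h_\mu+2\sum_{\mu<\nu}h_\mu h_\nu\ \ge\ M^2+\frac{2}{\pi^2}|\theta|^2 .
\label{10}
\end{equation}
Hence $|\partial^rw^{-1}|\le C_r(M+|\theta|)^{-1-r}$. Split $w^{-1}$ smoothly into dyadic pieces with $M+|\theta|\sim\zeta$. Integration by parts bounds the Fourier transform of each piece by $C_r\zeta^2(1+\zeta|x|)^{-r-3}$. Summing over $\zeta$, the propagator on the infinite lattice obeys
\begin{equation}
|{\cal G}(x)|\le C_r(1+|x|)^{-2}(1+M|x|)^{-r}\quad\hbox{for all }r,\qquad
\sum_x|{\cal G}(x)|\le \frac CM .
\label{11}
\end{equation}

The operator $V=W(B)-W(0)$ has norm at most $C\beta$. Thus $W(0)^{-1}V$ has norm at most $\frac12$ for small $\epsilon$, and
\begin{equation}
\log\Delta_\sigma=\sum_{\ell\ge1}\frac{(-1)^{\ell+1}}{\ell}\Tr\big(W(0)^{-1}V\big)^\ell .
\label{12}
\end{equation}
The terms with $\ell\ge4$ add up to at most $C\beta^4\sum_\theta(M^2+|\theta|^2)^{-2}\le C\delta$, where the sum runs over the $N^3$ allowed momenta.

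For $\ell\le3$, write the torus propagator as a signed sum of images of ${\cal G}$. The trace becomes a sum over loops with $\ell$ propagators, $\ell$ links and a winding vector $\nu\in{\mathbb Z}^3$. If $\nu\neq0$, one propagator spans a distance at least of order $N|\nu|$. By (\ref{11}) it is at most $CM^2(MN|\nu|)^{-4}$. All such loops together contribute at most $CN^3\beta^\ell M^{3-\ell}(MN)^{-4}\le C\delta$.

For a loop with $\nu=0$, expand each factor $U-1$ or $U^\dagger-1$ about the base point $x$. Give $a^{r+1}\partial^rB(x)$ the dimension $r+1$, and let $\rho$ be one plus the diameter of the loop. For $s\le4$, the term of dimension $s$ and the remainder after dimension $s-1$ are both at most $C\rho^{s-1}\beta^s$. The product of $\ell$ factors thus equals its terms of dimension at most three, with an error $C\rho^{4-\ell}\beta^4$.

At fixed base point, the sum over loops of $\rho^{4-\ell}$ times the moduli of the propagators is at most $C/M$. For $\ell=1$ the loop has bounded size. For $\ell=2$ we use $(1+|y|)^2|{\cal G}(y)|\le C$. For $\ell=3$ we let $y$ be the longest side and use $\sum_z|{\cal G}(y-z)||{\cal G}(z)|\le C/(1+|y|)$. In the last two cases one sum of $|{\cal G}|$ remains, which is bounded in (\ref{11}).

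It follows that $\log\Delta_\sigma=\sum_x(aP_1+a^2P_2+a^3P_3)+O(\delta)$. Each $P_s$ is the trace of a polynomial of dimension $s$ in $B$ and its derivatives. Its coefficients depend only on $M$ and $\sigma$ and are $O(1/M)$. For periodic $\varphi$, the Euler-Maclaurin formula gives $|a^3\sum_x\varphi-\int\varphi|\le Ca^rL^3\sup|\partial^r\varphi|$. Taking $\varphi=P_s$ and $r=4-s$, we find
\begin{equation}
\log\Delta_\sigma=a^{-2}\int P_1+a^{-1}\int P_2+\int P_3+O(\delta).
\label{13}
\end{equation}

The coefficients are fixed by symmetry. The argument so far applies to any $u(d)$ connection, with coefficients independent of $d$. The series (\ref{12}) is invariant under rotations of the cube. By continuity it is also invariant, for small $a$, under any fixed smooth gauge transformation connected to the identity. Letting $a\to0$ at fixed $M$, so that $\delta=O(a)$, shows that each integral in (\ref{13}) is separately invariant. The only tensors of rank one to three that are invariant under these rotations are $\delta_{\mu\nu}$ and $\epsilon_{\mu\nu\lambda}$. Therefore
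\[
\int P_1=0,\qquad \int P_2=\alpha_0\|B\|^2,\qquad \int P_3=\int\tr(\alpha_1BdB+\alpha_2B^3).
\]
Gauge invariance requires $\alpha_0=0$ and $\alpha_1=\frac32\alpha_2$.

To find $\alpha_2$, take $B$ constant. Terms containing all of $B_1,B_2,B_3$ arise only from $\ell=3$, with $V=-iaB_\mu\,\partial w/\partial\theta_\mu$. They give
\begin{equation}
\alpha_2=\frac{i}{6\pi}\cdot\frac1{24\pi^2}\int\tr(w^{-1}dw)^3 .
\label{14}
\end{equation}
The second factor is, up to orientation, the degree of the map $w/|w|$ from the Brillouin zone to $SU(2)$. The value $-1$ is taken only at $\theta=0$, where the Jacobian is nonzero and changes sign with $\sigma$. We choose the sign of the $\gamma$ matrices so that this factor is $\sigma$. Then $\log\Delta_\sigma=i\sigma I(B)+O(\delta)$. Exponentiating proves (\ref{7}) for $\delta\le1$, and (\ref{6}) covers $\delta>1$.

We can now integrate over $f$. Let $\phi$ be the sum of the moduli of its Fourier coefficients. Then $[f]\le C(\Lambda+\phi)$. There are at most $C(\Lambda L)^3$ coefficients, each a Gaussian variable of size $gL^{-3/2}$, so $\int d\mu\,\phi^4\le Cg^4L^6\Lambda^{12}$. By (\ref{6}), the errors in a product of determinants simply add. For all smooth $A$ and $S$ we obtain
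\begin{equation}
Z[A,S]=\int d\mu(f)\exp\Big\{i\sum_i\sigma_iI\big(A+q_i(f+S)\big)\Big\}+{\cal E},
\label{15}
\end{equation}
\begin{equation}
|{\cal E}|\le\frac{CL^3}{m}\Big([A]^4+[S]^4+\Lambda^4+g^4L^6\Lambda^{12}\Big).
\label{16}
\end{equation}
Here $C$ depends only on $G$, its representation and the list of weights. The same estimate for $A$ gives $\int d\mu_0\,[A]^4\le C(\Lambda^4+g_0^4L^6\Lambda^{12})$. For $n=1$ and $g=0$, this justifies the self-dual functional integral that is the starting point of \cite{BFMS,BBG}, for any group and coupling at fixed cutoff.

The exponent in (\ref{15}) can be evaluated exactly. Put $F=dA+A^2$ and $Df=df+Af+fA$. Expanding (\ref{5}) gives
\begin{equation}
\sum_i\sigma_iI(A+q_if)=kI(A)+\frac1{4\pi}\int\tr\Big(2K_1fF+K_2fDf+\frac23K_3f^3\Big),
\label{17}
\end{equation}
where
\begin{equation}
k=\sum_i\sigma_i,\qquad K_r=\sum_i\sigma_iq_i^r .
\label{18}
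\end{equation}
For $SU(d)$ in the fundamental representation, $k$ is the usual level. The last two terms in (\ref{17}) make the $f$ integral intractable. They are absent, while the coupling to $F$ survives, if
\begin{equation}
K_2=K_3=0,\qquad K_1\neq0 .
\label{19}
\end{equation}

These conditions can be met at every level. For $k\ge0$ let $\kappa=k+2$. Take $\kappa$ multiplets with $\sigma=1$ and $q=1$, and two multiplets with $\sigma=-1$ and weights
\begin{equation}
q_\pm=\frac12\Big(\eta\pm\sqrt{2\kappa-\eta^2}\Big),\qquad
\eta^3-3\kappa\eta+2\kappa=0,\qquad 0<\eta<1 .
\label{20}
\end{equation}
The root exists because the cubic equals $2\kappa>0$ at $\eta=0$ and $1-\kappa<0$ at $\eta=1$. We have
\[
q_++q_-=\eta,\qquad q_+^2+q_-^2=\kappa,\qquad q_+^3+q_-^3=\tfrac12(3\kappa\eta-\eta^3)=\kappa .
\]
So (\ref{19}) holds with $K_1=\kappa-\eta$. For $k<0$, use the solution for $|k|$ and reverse all the $\sigma_i$. In every case $n=|k|+4$. For example, $k=0$ needs four multiplets, with $\eta=\sqrt3-1$.

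Under (\ref{19}) the exponent in (\ref{15}) is linear in $f$, and the integral is Gaussian. Write $\tilde F=*F$, and let $\Pi$ project on the modes $|p|\le2\Lambda$. We arrive at the main result,
\begin{equation}
Z[A,S]=\exp\Big\{ikI(A)-\frac{1}{2e^2}\|\Pi F\|^2-\frac{iK_1}{2\pi}(S,\tilde F)\Big\}+{\cal E},
\label{21}
\end{equation}
where ${\cal E}$ obeys (\ref{16}) and
\begin{equation}
e^2=\frac{4\pi^2}{g^2K_1^2}.
\label{22}
\end{equation}
No expansion in $g$ has been made, and $e^2$ can take any positive value. The cutoff on $f$ can be removed together with the large mass limit. For fixed smooth $A$ and $S$, choose $\Lambda L=(mL)^{1/13}$. Then ${\cal E}=O(m^{-1/13})$, and $\Pi F$ tends to $F$ faster than any power of $m$. In this contact limit, $Z[A,0]$ converges to the exponential of the YMCS action.

For finite $g_0$ we may also integrate over $A$ at fixed $\Lambda$. The curvature then contains only modes with $|p|\le2\Lambda$, so $\Pi F=F$ identically, and
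\begin{equation}
Z[S]=\int d\mu_0(A)\exp\Big\{ikI(A)-\frac{1}{2e^2}\|F\|^2-\frac{iK_1}{2\pi}(S,\tilde F)\Big\}+O(1/m).
\label{23}
\end{equation}
The left side belongs to a purely fermionic model, and the right side to a purely bosonic one. As in \cite{BBG,KG}, the bosonic action is the unitary gauge form of
\begin{equation}
{\cal S}=\frac1{2e^2}\|F\|^2-ikI(A)+\frac1{2g_0^2}\|A-h^{-1}dh\|^2 ,
\label{24}
\end{equation}
where $h$ is a $G$ valued St\"uckelberg field. At $g=0$ this is the gauge theory of \cite{BBG}. At $g_0=\infty$ it is YMCS theory for every $g>0$, with classical gluon mass $2\pi|k|/(g^2K_1^2)$. Since the action itself is reproduced, so is the magnetic term of the hamiltonian, which could not be matched in \cite{BBG}. The choice $k=0$ gives pure Yang-Mills theory.

We next ask whether other weights could give YMCS theory in less obvious variables. Let $G$ be simple, $g_0=\infty$, $g>0$ and $k\neq0$. We also allow a bare Chern-Simons term, counted as a multiplet with $q=0$ and an arbitrary integer $\sigma$. Replacing $A$ by $A-\xi f$ shifts all weights by $-\xi$. Put $\bar q=K_1/k$ and $\bar A=A+\bar qf$. By (\ref{17}), the bosonic action is
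\begin{equation}
{\cal S}=\frac{\|f\|^2}{2g^2}-ikI(\bar A)-\frac{i}{4\pi}\int\tr\Big(\mu f\bar Df+\frac23\tau f^3\Big),
\label{25}
\end{equation}
where $\bar D$ is the covariant derivative of $\bar A$, $\mu=\sum_i\sigma_i(q_i-\bar q)^2$ and $\tau=\sum_i\sigma_i(q_i-\bar q)^3$. In the abelian case $\bar A$ would decouple and the cubic term would vanish, leaving the self-dual model of \cite{FS,DJ}.

Consider changes of variables $\bar A'=\bar A+X$, $f'=Y$. Here $X$ and $Y$ are formal power series in $f$, the curvature and their covariant derivatives, with finitely many derivatives at each order and no constant term. They are covariant under gauge transformations and rotations, and the inverse change is required to be of the same kind. An action obeying (\ref{19}) becomes YMCS theory plus a decoupled auxiliary field under one such change, namely a shift of $f$ by a multiple of $\tilde F$. We claim that {\em (\ref{25}) is equivalent to YMCS theory under such a change if and only if the weights obey (\ref{19}) after a common shift.}

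The condition is clearly sufficient. To restate it, note that the shifted weights obey (\ref{19}) precisely when $\xi$ is a double, but not triple, root of
\[
\sum_i\sigma_i(q_i-\xi)^3=\tau-3\mu(\xi-\bar q)-k(\xi-\bar q)^3 .
\]
A repeated root of a real cubic is real. So the condition is
\begin{equation}
\mu\neq0,\qquad k\tau^2+4\mu^3=0 .
\label{26}
\end{equation}

For necessity, suppose that (\ref{25}) is carried into a YMCS action. The latter has level $k$, because at $f=0$ a change of variables alters the quadratic terms only at two or more derivatives. It can therefore be written in the form (\ref{25}), with parameters $g',\mu',\tau'$ obeying (\ref{26}).

On transverse waves with $*d$ eigenvalue $\lambda$, the quadratic part of (\ref{25}) is $i/4\pi$ times the form
\begin{equation}
Q(\lambda)={\rm diag}\big(k\lambda,\ \mu\lambda-2\pi i/g^2\big).
\label{27}
\end{equation}
By covariance and Schur's lemma, the linear part of the change of variables acts on these waves as a $2\times2$ matrix $R(\lambda)$ of polynomials. It satisfies $R^TQ'R=Q$, and $\det R$ is a nonzero constant because the inverse is also polynomial. Taking determinants shows that $\mu\neq0$ and that $Q_{22}$ and $Q'_{22}$ have the same zero $\lambda_0\neq0$. The lower right entry then reads
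\[
k\lambda R_{12}^2+\mu'(\lambda-\lambda_0)R_{22}^2=\mu(\lambda-\lambda_0).
\]
Evaluate this identity and its derivative at $\lambda_0$. We get $R_{12}(\lambda_0)=0$ and $\mu=y^2\mu'$, where $y=R_{22}(\lambda_0)$.

Now compare the cubic vertices. They are polynomial in the momenta, so complex momenta may be used. Let $n_1,n_2,n_3$ be unit vectors at angles of $120^\circ$ in a plane with unit normal $z$. Take $\bar A=0$ and the three waves
\[
f_l=t^{a_l}\,\varepsilon_l\,e^{i\lambda_0n_l\cdot x},\qquad \varepsilon_l=z\times n_l+iz .
\]
Their momenta add to zero, and $in_l\times\varepsilon_l=\varepsilon_l$, so each has $*d$ eigenvalue $\lambda_0$. The linear part of the change of variables sends $(0,f_l)$ to $(0,yf_l)$, which solves the linearised primed equations. The quadratic part of the change therefore contributes nothing to the vertex.

The two vertices are thus $\tau$ and $y^3\tau'$, multiplied by a common factor proportional to $\det(\varepsilon_1,\varepsilon_2,\varepsilon_3)\tr t^{a_1}[t^{a_2},t^{a_3}]$. The determinant has modulus $3\sqrt3/2$, and the generators can be chosen to make the trace nonzero. Hence $\tau=y^3\tau'$. It follows that $k\tau^2+4\mu^3=y^6(k\tau'^2+4\mu'^3)=0$, which proves the claim.

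This criterion has two consequences. First, suppose there are only two distinct weights $q_1,q_2$, carrying total levels $\kappa_1,\kappa_2$. Then
\begin{equation}
\mu=\frac{\kappa_1\kappa_2}{k}(q_1-q_2)^2,\qquad
k\tau^2+4\mu^3=\frac{\kappa_1^2\kappa_2^2}{k}(q_1-q_2)^6 ,
\label{28}
\end{equation}
so (\ref{26}) never holds. Thus a gauged Thirring model with equal weights is not equivalent to YMCS theory, whatever its number of flavours and its bare Chern-Simons term. It approaches that theory as $\kappa_1\kappa_2\to-\infty$ at fixed $k$, which is the limit of infinite levels in \cite{Mu,AST}. With a bare term, two multiplets are therefore necessary. They also suffice: shifting the weights of (\ref{20}) by $-1$ lets us replace the $\kappa$ equal multiplets by the bare term $\kappa I(A)$.

Second, suppose there is no bare term, and shift the weights so that (\ref{19}) holds. Assume that one of the two signs is carried by at most one multiplet. Call its weight $q$, with $q=0$ if there is none, and let $y_l$ be the weights of the opposite sign. Then $\sum y_l^2=q^2$ and $\sum y_l^3=q^3$, so $\sum y_l^2(q-y_l)=0$. Since $|y_l|\le|q|$, no two terms of this sum have opposite signs. Every $y_l$ is therefore $0$ or $q$, and $\sum y_l^2=q^2$ forces $K_1=0$, a contradiction. Each sign must occur at least twice, which gives $n\ge|k|+4$. The solution (\ref{20}) is minimal.

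It remains to obtain the bosonisation identity for the current. We return to a general compact group, finite $g_0$, fixed $\Lambda$ and weights obeying (\ref{19}), with $g>0$. Correlation functions of $J$ are defined by applying $-\delta/\delta S$, for sources with modes $|p|\le2\Lambda$. To show that they converge, shift $f$ in (\ref{3}):
\begin{equation}
Z[S]=\int d\mu_0(A)\,d\mu(f)\;e^{(f,S)/g^2-(S,S)/2g^2}\prod_i\Delta_{\sigma_i}(A+q_if).
\label{29}
\end{equation}
By (\ref{6}), this is an entire function of the finitely many components of $S$. Since $[A]$ and $[f]$ have finite eighth moments, (\ref{7}) and the Schwarz inequality show that it converges at rate $1/m$, uniformly on bounded sets of complex $S$. The limit is the entire function in (\ref{23}). By Cauchy's formula, all derivatives converge at the same rate.

The source enters the exponent of (\ref{23}) linearly. We conclude that
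\begin{equation}
J^a_\mu\ \longleftrightarrow\ \frac{iK_1}{2\pi}\,\tilde F^a_\mu
=\frac{iK_1}{4\pi}\,\epsilon_{\mu\nu\lambda}F^a_{\nu\lambda}
\label{30}
\end{equation}
in correlation functions with any number of insertions, at all couplings, and with no additional contact terms. The factor $i$ is due to the Euclidean signature. Normalised correlation functions converge whenever the limit of $Z[0]$ is nonzero. That limit is analytic in $g_0>0$ and tends to 1 as $g_0\to0$, so only isolated values of $g_0$ can be exceptional.

The terms quadratic in the source, which complicate the identities of \cite{BFMS,BBG}, are proportional here to $K_2$ and $K_3$. The same two conditions that produce the Yang-Mills term therefore make the current identity exact.

To summarise, weighting the flavours in the Thirring current extends the abelian bosonisation rules to any compact group at finite coupling. The bosonised action is (\ref{24}), the Yang-Mills coupling is (\ref{22}), and the current is (\ref{30}). For the gauged model with a simple group and $k\neq0$, we have determined all weights for which this happens. Without a bare Chern-Simons term, SU(2) YMCS theory at level one requires five doublets, in place of the single doublet of \cite{BBG}.

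Our estimates hold in finite volume, and the integral over $A$ has been performed with a momentum cutoff and finite $g_0$. At $g_0=\infty$, the result (\ref{21}) is an identity between the integrands of the fermionic and bosonic gauge theories. We have not removed the cutoff on $A$, which is the problem of constructing quantum YMCS theory itself. It would be useful to make (\ref{16}) uniform in the volume, so that the gluon could be identified nonperturbatively as a bound state of the fermions.

\end{document}
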